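# Exactly consistent phase field methods of arbitrary order for PDEs on stationary and moving surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase field methods solve a surface PDE on a background mesh without cutting any element. Their known error bounds contain a modelling error and, once quadrature is used, require more and more elements across the interface. We prove that the second obstruction is real: with a fixed number of elements across the interface, the standard scheme fails to converge, even in $L^2$. We then remove both obstructions. Our scheme uses a fixed quadrature rule on whole elements in a band of width $O(h)$. With elements of any degree $k$, it converges with order $k$ in $H^1$ and $k+1$ in $L^2$. On moving surfaces it conserves mass and has order $k$ in $L^\infty H^1$, order $k+1$ in $L^2L^2$, and order $k+1$ up to a factor $|\log h|^{1/2}$ in $L^\infty L^2$.

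## 1. Introduction

The phase field approach [RV, Bu] replaces integrals over a surface $\Gamma=\{\phi=0\}$ by volume integrals with a weight $\sigma(\phi/\varepsilon)$. It needs neither a surface mesh nor integration over cut elements. We ask whether a method with this simplicity can match the accuracy of sharp interface methods, with the same order of unknowns.

### Known results

**Phase field methods.** Barrett, Deckelnick and Styles [BDS] analysed linear elements with a quadrature rule of degree $q$. For $\varepsilon=\gamma h$ they proved
$$\|u-u_h\|_{H^1(\Gamma)}\le C\big(\gamma^{1/2}h+\gamma^{5/2}h^2+\gamma^{-(q+1/2)}\big).$$
This bound tends to zero only if $\gamma\to\infty$, and it is never $O(h)$. Their experiments at fixed $\gamma$ show second order in $L^2$. With quadratic elements the observed order remains two, because of the $O(\varepsilon^2)$ modelling error. On moving surfaces, Deckelnick and Styles [DS] analysed linear elements with exact integration, and described the analysis with quadrature as "currently out of reach".

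**Methods that cut elements.** Trace and narrow band methods achieve optimal orders on stationary surfaces [DER, OS, GLR, BHLM, BNSY]. On moving surfaces less is known:

- Olshanskii and Reusken [OR] proved first order in the energy norm and second order in a norm weaker than $L^2$.
- Higher order energy estimates were proved in [LOX, RS].
- An additional order in $L^\infty L^2$ is stated as an expectation in [LOX].

Optimal $L^2$ estimates are known for fitted moving meshes [Ko].

**Other methods without cut elements.** The $\phi$-FEM and its relatives [DL, HLY, CLL] treat bulk domains. Surface PDEs are listed as future work in [CLL].

### What is new

- **Theorem 1** gives a symmetric phase field scheme with optimal $H^1$ and $L^2$ errors for every degree, and condition number $O(h^{-2})$. The phase field may pass from $0$ to $1$ within one layer of elements.
- **Theorem 2** treats moving surfaces, with quadrature included. To my knowledge, it is the first optimal $L^2$ estimate of arbitrary order for any unfitted finite element method on moving surfaces, with or without cut elements.
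- **Theorem 3** shows that the scheme of [BDS] need not converge at fixed $\gamma$, so some modification is necessary.

The main idea is to take a finite element function $\chi$ as the phase field. The rapidly varying factor in each integral is then a polynomial, which quadrature handles exactly. However, the level sets of $\chi$ are jagged, and the weight $\partial_\nu\chi$ can be negative. An exact correction term compensates for the jaggedness (Lemma 4). A new estimate for the variation of discrete gradients along normals gives stability despite the sign (Lemma 6).

Several ingredients are borrowed:

- The exact tubular metric factors appear in [KT, CT].
- Differentiating a discrete Heaviside function is used for surface integrals in [To]. The inconsistency of naive regularized delta functions is discussed in [ETT].
- The normal derivative penalty comes from [GLR, BHLM], and the symmetrization follows Nitsche.
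- Section 5 uses Schatz's argument [Sch] and standard tools for discontinuous Galerkin time stepping [Th].

We assume smooth surfaces, quasi-uniform meshes and, as in Nitsche's method, a sufficiently large penalty parameter. No numerical experiments are reported.

## 2. The method and the results

### 2.1 Stationary surfaces

Let $\Gamma\subset\mathbb R^N$, $N\ge2$, be a smooth compact connected hypersurface without boundary. Consider
$$-\operatorname{div}_\Gamma(A\nabla_\Gamma u)+a_0u=f\quad\text{on }\Gamma .$$
Here $a_0>0$ is smooth, and $A$ is a smooth symmetric positive definite endomorphism of the tangent spaces.

The signed distance $d$ is smooth on a fixed closed tubular neighbourhood $U$ of $\Gamma$. On $U$ set
$$\nu=\nabla d,\quad p=x-d\nu,\quad G=I-d\nabla^2d,\quad \mu=\det G,\quad \psi^e=\psi\circ p,$$
$$\partial_\nu v=\nu\cdot\nabla v,\qquad \nabla_\parallel v=G^{-1}(\nabla v-\nu\,\partial_\nu v).$$
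In the coordinates $x=y+s\nu(y)$, $y\in\Gamma$, we have $G^{-1}=I+s\nabla^2d(y)$. Therefore
$$\mu\,dx=dS(y)\,ds,\qquad \partial_\nu=\partial_s,\qquad \nabla_\parallel=\nabla_\Gamma\text{ in }y\text{ at fixed }s. \tag{1}$$

Take a conforming, shape regular, quasi-uniform simplicial mesh covering $U$, with largest diameter $h$. Fix $\lambda\ge1$. An **admissible phase field** is a continuous piecewise linear function $\chi$ with
$$0\le\chi\le1,\qquad \chi=0\text{ where }d\le-\lambda h,\qquad \chi=1\text{ where }d\ge\lambda h.$$
Then $|\nabla\chi|\le C/h$. One example is the interpolant of a transition profile $\Theta(\phi/\varepsilon)$ with $\Theta'$ compactly supported and $0<\varepsilon\le\gamma h$. Another has nodal values $0$ inside $\Gamma$ and $1$ elsewhere.

Let $\Omega_h$ be the union of the simplices that have a vertex with $|d|\le(\lambda+1)h$. Let $V_h$ be the space of continuous piecewise polynomials of degree at most $k\ge1$ on $\Omega_h$. Its dimension is $O(h^{1-N})$. Define
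$$m(u,v)=\int_{\Omega_h}\partial_\nu\chi\;uv\,\mu\,dx,\qquad j(u,v)=\frac1h\int_{\Omega_h}\partial_\nu u\,\partial_\nu v\,dx,$$
$$b(u,v)=\int_{\Omega_h}\Big[\partial_\nu\chi\,A^e\nabla_\parallel u\cdot\nabla_\parallel v-A^e\nabla_\parallel\chi\cdot\big(\partial_\nu v\,\nabla_\parallel u+\partial_\nu u\,\nabla_\parallel v\big)\Big]\mu\,dx,$$
$$a(u,v)=b(u,v)+m(a_0^eu,v)+\tau j(u,v).$$
A subscript $h$ on a form means that each element integral is replaced by a fixed quadrature rule with nodes in the element. The scheme is to find $u_h\in V_h$ with
$$a_h(u_h,v)=m_h(f^e,v)\qquad\forall v\in V_h. \tag{2}$$

Constants never depend on $h$, on the choice of $\chi$, or on the position of $\Gamma$ in the mesh.

**Theorem 1.** *Let the rule be exact for degree $2k$. There is $\tau_0$ such that, for each $\tau\ge\tau_0$ and all small $h$, the matrix of (2) in the Lagrange basis is symmetric positive definite with condition number $O(h^{-2})$, and*
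$$\|u-u_h\|_{H^1(\Gamma)}\le Ch^k\|f\|_{W^{k,\infty}(\Gamma)},\qquad \|u-u_h\|_{L^2(\Gamma)}\le Ch^{k+1}\|f\|_{W^{k+1,\infty}(\Gamma)}.$$
*This remains true if $\nu$ and $G$ are evaluated with errors $O(h^{k+1})$.*

Since $\nu=\nabla d$ and $G=\nabla p+\nu\otimes\nu$, such values are obtained by differentiating interpolants of $d$ and $p$ of degree $k+1$. Thus the geometry enters only through point values of the closest point map, as in [BDS], and through the sign of the level set function.

### 2.2 Moving surfaces

Let $\Gamma(t)$, $0\le t\le T$, be a smooth family of such surfaces. It moves with a smooth velocity $w$, whose tangential part is $w_\top$ and whose material derivative is $\partial^\bullet$. For smooth data consider
$$\partial^\bullet u+u\operatorname{div}_\Gamma w-\operatorname{div}_\Gamma(A\nabla_\Gamma u)=f,\qquad u(0)=u_0. \tag{3}$$
The solution is smooth. All objects of §2.1 now depend on $t$. Set
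$$\mathbf w=-(\partial_td)\,\nu+G^{-1}\big(w_\top^e+d\,\nabla\partial_td\big),\qquad \dot v=\partial_tv+\mathbf w\cdot\nabla v.$$

Let $t_n=n\Delta t$, $t_L=T$ and $I_n=(t_{n-1},t_n]$. Assume $c_0h\le\Delta t\le c_1h$, where $c_0,c_1>0$ are arbitrary fixed numbers. Let $\chi$ be continuous, affine in $t$ on each $I_n$, and admissible at every time. Linear interpolation between admissible fields at the times $t_n$ gives such a $\chi$, after enlarging $\lambda$.

Let $\Omega_n$ be the union of the simplices that have a vertex with
$$|d(\cdot,t_n)|\le(\lambda+1)h+\Delta t\sup|\partial_td|.$$
Let $W_h$ consist of the functions that, on each $I_n$, are polynomials of degree at most $k$ in $t$ with values in $V_h(\Omega_n)$. Write $v_n^\pm=v(t_n\pm0)$ and $v_L^+=0$. Time derivatives are taken slab by slab. Define
$$\mathcal C(u,v)=-\sum_{n=1}^L\int_{I_n}\!\int_{\Omega_n}u\,(\partial_\nu\chi\,\dot v-\dot\chi\,\partial_\nu v)\,\mu\,dx\,dt+\sum_{n=1}^Lm_{t_n}(u_n^-,v_n^--v_n^+),$$
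$$\mathcal B(u,v)=\mathcal C(u,v)+\int_0^T(b+\tau j)(u,v)\,dt,\qquad \ell(v)=m_0(u_0^e,v_0^+)+\int_0^Tm_t(f^e,v)\,dt.$$
The nodal terms make sense because $\nabla\chi(t_n)$ is supported in both adjacent bands. The scheme is to find $u_h\in W_h$ with
$$\mathcal B_h(u_h,v)=\ell_h(v)\qquad\forall v\in W_h. \tag{4}$$
It is solved one slab at a time.

**Theorem 2.** *Use a tensor product rule exact for degree $3k+2$ in $x$ and in $t$. There is $\tau_1$ such that, for each $\tau\ge\tau_1$ and all small $h$, (4) has a unique solution, and*
$$\sup_{0<t\le T}\|u-u_h\|_{H^1(\Gamma(t))}\le Ch^k,\qquad \Big(\int_0^T\|u-u_h\|^2_{L^2(\Gamma(t))}\,dt\Big)^{1/2}\le Ch^{k+1},$$
$$\sup_{0<t\le T}\|u-u_h\|_{L^2(\Gamma(t))}\le Ch^{k+1}|\log h|^{1/2}.$$
*If $f=0$, the discrete mass $m_{t_n,h}(u_{h,n}^-,1)$ equals $m_{0,h}(u_0^e,1)$ for all $n$. All of this remains true if $\nu,G,\mathbf w$ are evaluated with errors $O(h^{k+2})$.*

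### 2.3 The standard scheme does not converge

Let $\Gamma$ be the unit circle, and take $A=I$, $a_0=1$, $u=x_1$ and $f=2u$. The mesh is the square grid with vertices $2^{-1/2}h\mathbb Z^2$, with each square cut along its diagonal parallel to $(1,1)$. Let $I_h$ denote linear interpolation. Let $Q_K$ be any quadrature rule that has positive weights and interior nodes, and is invariant under permutations of the vertices.

Let $\sigma$ be continuous, positive on $(-\bar r,\bar r)$, and zero elsewhere. Fix $\gamma>0$, and put $\varepsilon=\gamma h$ and $\varrho=\sigma(d/\varepsilon)$. Select the active triangles by either of the following rules:

- **(a)** some quadrature node has $\varrho>0$;
- **(b)** all quadrature nodes have $|d|\le\beta\varepsilon$, where $\beta\in(1/\gamma,\bar r)$ is fixed.

Put
$$\langle g\rangle=\varepsilon^{-1}\sum_{K\text{ active}}\big|\nabla I_hd|_K\big|\;Q_K[\varrho g].$$
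The standard scheme seeks a continuous piecewise linear $u_h$ on the active triangles such that, for all such $v$,
$$\langle\nabla u_h\cdot\nabla v+u_hv\rangle=\langle(I_hf^e)v\rangle.$$
The scheme of [BDS] with $\phi=d$ is case (b), with $\sigma=\cos^{2(q+1)}$, $\bar r=\pi/2$ and $\beta=\arccos(1/\gamma)$.

**Theorem 3.** *For every such choice, $\liminf_{h\to0}\langle|u_h-I_hu^e|^2\rangle>0$.*

Up to a factor $1+O(h)$, this is the squared $L^2$ error $\mathcal E_1$ tabulated in [BDS]. The lower bound may be very small, which is consistent with the good behaviour observed there.

## 3. Consistency and stability

To cover both settings, assume in this section that $\Omega_h$ is the union of the simplices having an *active vertex*, meaning one with $|\tilde d|\le r$. Here $\tilde d$ is a signed distance function bounded in $C^2(U)$, and
$$h\le r\le Ch,\qquad \|\tilde d-d\|_{C^1(U)}\le Ch,\qquad |\tilde d|\le r-h\ \text{ wherever }|d|\le\lambda h.$$
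In §2.1 we have $\tilde d=d$. In §2.2 we have $d=d(\cdot,t)$ and $\tilde d=d(\cdot,t_n)$ for $t\in\bar I_n$.

Write
$$\|v\|_h^2=h^{-1}\int_{\Omega_h}|v|^2,\qquad \|v\|_{1,h}^2=\|v\|_h^2+\|\nabla v\|_h^2,\qquad \|\cdot\|_\Gamma=\|\cdot\|_{L^2(\Gamma)}.$$
Since $|d|\le Ch$ on $\Omega_h$, we have $\|\psi^e\|_h\le C\|\psi\|_\Gamma$. Define
$$Mv(y)=\int_{-\lambda h}^{\lambda h}\partial_s\chi(y,s)\,v(y,s)\,ds,\qquad v'=v-(Mv)^e.$$
On every normal line $\int\partial_s\chi\,ds=1$. Hence $M\psi^e=\psi$ and $Mv'=0$.

**Lemma 4 (exact consistency).** *For $v\in H^1(\Omega_h)$ we have $Mv\in H^1(\Gamma)$ and*
$$\nabla_\Gamma Mv=\int(\partial_s\chi\,\nabla_\parallel v-\partial_sv\,\nabla_\parallel\chi)\,ds. \tag{5}$$
*Consequently, for $\psi\in H^1(\Gamma)$,*
$$m(\psi^e,v)=\int_\Gamma\psi\,Mv,\qquad b(\psi^e,v)=\int_\Gamma A\nabla_\Gamma\psi\cdot\nabla_\Gamma Mv,\qquad j(\psi^e,v)=0. \tag{6}$$

*Proof.* For smooth $v$ we have $Mv=v(\cdot,\lambda h)-\int\chi\,\partial_sv\,ds$. Differentiating in $y$ gives
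$$\nabla_\Gamma Mv=\nabla_\parallel v(\cdot,\lambda h)-\int\chi\,\partial_s\nabla_\parallel v\,ds-\int\partial_sv\,\nabla_\parallel\chi\,ds.$$
Integrating the middle term by parts gives (5). The general case follows by density in $H^1(\{|d|<\lambda h\})$. Then (6) follows from (1) and $\partial_\nu\psi^e=0$. ∎

Choose $\kappa\in(0,1/6]$, depending only on the mesh regularity, such that the simplices containing an active vertex $x_*$ cover $B(x_*,6\kappa h)$. Let
$$E=\{x\in U:\ B(x',\kappa h)\subset\Omega_h\text{ for all }x'\in[p(x),x]\},\qquad \|v\|_E^2=h^{-1}\int_E|v|^2.$$

**Lemma 5.** *For small $h$, the set $E$ contains $\{|d|\le\lambda h\}$, and it contains $B(x_*,\kappa h)$ for every active vertex $x_*$. Moreover,*
$$\|Mv\|_\Gamma\le C\|v\|_E,\qquad \|v'\|_E\le Ch\|\partial_\nu v\|_E, \tag{7}$$
*and every piecewise polynomial $q$ of degree at most $k$ satisfies*
$$\|q\|_h\le C\|q\|_E. \tag{8}$$

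*Proof.* Consider a simplex near $\Gamma$ with no active vertex. Its vertex values of $\tilde d$ exceed $r\ge h$ in modulus. They have one sign, because $\tilde d$ is 1-Lipschitz. Comparison with the linear interpolant gives $|\tilde d|\ge r-Ch^2>r-\kappa h$ on this simplex. Hence
$$|\tilde d(x')|\le r-2\kappa h\quad\Longrightarrow\quad B(x',\kappa h)\subset\Omega_h. \tag{9}$$
This proves the first inclusion.

Let $x\in B(x_*,\kappa h)$ and $x'\in[p(x),x]$. If $|x-x'|\le4\kappa h$, then $B(x',\kappa h)\subset B(x_*,6\kappa h)\subset\Omega_h$. Otherwise suppose $d(x)>0$; the other sign is symmetric. Since $\partial_\nu\tilde d\ge3/4$,
$$-(r-h)\le\tilde d(p(x))\le\tilde d(x')\le\tilde d(x)-3\kappa h\le r-2\kappa h.$$
So (9) applies, and the second inclusion follows.

Each normal line meets $E$ in an interval of length $O(h)$ containing $[-\lambda h,\lambda h]$. On that interval $|\partial_s\chi|\le C/h$, and
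$$|v'(y,s)|=\Big|\int\partial_s\chi(y,\tilde s)\,\big(v(y,s)-v(y,\tilde s)\big)\,d\tilde s\Big|\le C\int|\partial_sv|.$$
Both bounds in (7) follow by Cauchy–Schwarz.

Finally, for each simplex $K\subset\Omega_h$, the set $K\cap E$ contains the copy of $K$ scaled by $\kappa/2$ about an active vertex. Equivalence of norms on polynomials gives (8). ∎

In particular,
$$\|v\|_h\le C\big(\|Mv\|_\Gamma+h\|\partial_\nu v\|_h\big)\qquad\forall v\in V_h. \tag{10}$$
We need an analogue for gradients. One cannot apply (7) directly to $\nabla v$, because it jumps across faces that may be almost parallel to $\nu$.

**Lemma 6 (stability).** *For $v\in V_h$ and $0<\theta<\kappa$,*
$$\|\nabla v'\|_E\le C(\theta^{1/2}+h)\|\nabla v\|_h+C\theta^{-1}\|\partial_\nu v\|_h. \tag{11}$$
*Consequently there are $c,\tau_*>0$ such that, for small $h$,*
$$b(v,v)+\tau_*j(v,v)\ge c\|\nabla v\|_h^2\qquad\forall v\in V_h. \tag{12}$$

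*Proof.* Let $\rho_\theta$ be a standard mollifier of radius $\theta h$. Put $g=\nabla v$ and $g_\theta=g*\rho_\theta$, which is well defined near $E$.

*Step 1: $g_\theta$ is close to $g$.* At points of $K\cap E$ farther than $\theta h$ from $\partial K$, an inverse estimate gives $|g-g_\theta|\le C\theta\|g\|_{L^\infty(K)}$. The remaining points have measure at most $C\theta|K|$. At those points $|g-g_\theta|\le2\max\|g\|_{L^\infty(K')}$, where $K'$ ranges over the boundedly many simplices of $\Omega_h$ within distance $h$ of $K$. Summing and using inverse estimates,
$$\|g-g_\theta\|_E\le C\theta^{1/2}\|g\|_h.$$

*Step 2: $g_\theta$ varies little along normals.* Since $g$ is a gradient,
$$\partial_\nu g_\theta(x)=\int\big(\nu(x)\cdot\nabla v(x')\big)\,\nabla\rho_\theta(x-x')\,dx'.$$
Here $|\nu(x)-\nu(x')|\le C\theta h$ and $\|\nabla\rho_\theta\|_{L^1}\le C/(\theta h)$. Young's convolution inequality gives
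$$\|\partial_\nu g_\theta\|_E\le C(\theta h)^{-1}\|\partial_\nu v\|_h+C\|g\|_h.$$

*Step 3: proof of (11).* By (7), applied componentwise,
$$\|g-(Mg)^e\|_E\le C\|g-g_\theta\|_E+Ch\|\partial_\nu g_\theta\|_E.$$
By Steps 1 and 2 this is bounded by the right side of (11). Also, (5) and $G=I+O(h)$ give
$$\|\nabla_\Gamma Mv-Mg\|_\Gamma\le C\big(\|\partial_\nu v\|_h+h\|g\|_h\big).$$
Since $\nabla v'=g-G(\nabla_\Gamma Mv)^e$, (11) follows.

*Step 4: proof of (12).* By (6), symmetry and $Mv'=0$,
$$b(v,v)=\int_\Gamma A\nabla_\Gamma Mv\cdot\nabla_\Gamma Mv+b(v',v')\ge c\|\nabla_\Gamma Mv\|_\Gamma^2-C\|\nabla v'\|_E^2.$$
By (8), $\|\nabla v\|_h\le C\|\nabla_\Gamma Mv\|_\Gamma+C\|\nabla v'\|_E$. Together with (11), this gives
$$b(v,v)\ge\big(c-C(\theta+h^2)\big)\|\nabla v\|_h^2-C\theta^{-2}j(v,v).$$
Fix $\theta$ small enough. ∎

We also use two standard facts. The first is the trace inequality (see [HH])
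$$\|v\|^2_{L^2(\Gamma\cap K)}\le C\big(h^{-1}\|v\|^2_{L^2(K)}+h\|\nabla v\|^2_{L^2(K)}\big),\qquad v\in H^1(K). \tag{13}$$
The second concerns the Scott–Zhang interpolant $\mathcal I$ on the background mesh [SZ]. Its local error estimates, summed over a tube of width $O(h)$, give
$$\|\nabla^i(\psi^e-\mathcal I\psi^e)\|_h\le Ch^{l-i}\|\psi\|_{H^l(\Gamma)},\qquad 0\le i\le l,\quad 1\le l\le k+1, \tag{14}$$
with derivatives taken elementwise.

## 4. Proof of Theorem 1

**Exact integration.** By (6) and (7),
$$m(a_0^ev,v)=\int_\Gamma a_0(Mv)^2+m(a_0^ev',v')\ge c\|Mv\|_\Gamma^2-Ch^2j(v,v).$$
With (10) and (12), this gives $a(v,v)\ge c\|v\|_{1,h}^2$ on $V_h$ for $\tau\ge\tau_0:=\tau_*+1$. Also $|a(u,v)|\le C\|u\|_{1,h}\|v\|_{1,h}$ on $H^1(\Omega_h)$.

Let $\tilde u_h$ solve (2) with exact integrals, and put $e=u^e-\tilde u_h$. Testing the surface equation with $Mv$ and using (6) gives $a(u^e,v)=m(f^e,v)$. Hence $a(e,v)=0$ for all $v\in V_h$. Céa's lemma and (14) give
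$$\|e\|_{1,h}\le Ch^k\|u\|_{H^{k+1}}.$$

Let $z$ solve the surface equation with right side $Me$, so that $\|z\|_{H^2}\le C\|Me\|_\Gamma$. By (6),
$$\|Me\|_\Gamma^2=a(z^e,e)=a(z^e-\mathcal Iz^e,e)\le Ch\|Me\|_\Gamma\|e\|_{1,h}.$$
Applying (10) to $\mathcal Iu^e-\tilde u_h$ now gives
$$\|e\|_h\le Ch^{k+1}\|u\|_{H^{k+1}}.$$
Inverse estimates and (14) also give
$$\|\nabla^i\tilde u_h\|_h\le C\|u\|_{H^{k+1}}\le C\|f\|_{W^{k,\infty}}\qquad(0\le i\le k), \tag{15}$$
and all higher elementwise derivatives of $\tilde u_h$ vanish.

**Quadrature.** On a simplex $K$, the integrand of $a(u,v)$ is a sum of terms $\omega F\,\partial^\alpha u\,\partial^{\alpha'}v$ with $|\alpha|,|\alpha'|\le1$. Here $F$ is smooth and independent of $h$. The factor $\omega$ is a component of $\nabla\chi$ or equals $\tau/h$, so it is *constant on $K$* and of size $O(1/h)$.

The rule is exact when $F$ is replaced by a constant. Hence
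$$|(a-a_h)(u,v)|\le Ch\|u\|_{1,h}\|v\|_{1,h}\qquad(u,v\in V_h).$$
For small $h$ it follows that
$$c\|v\|_h^2\le c\|v\|_{1,h}^2\le a_h(v,v)\le Ch^{-2}\|v\|_h^2.$$
Since $\|v\|_h^2$ is equivalent to $h^{N-1}$ times the sum of the squared nodal values, the statements about the matrix follow.

Let $l\in\{k,k+1\}$, and let $q$ be a polynomial of degree at most $k$. Subtracting from $g$ its Taylor polynomial of degree $l-1$ shows that the quadrature error for $\int_Kgq$ is at most
$$Ch^l|K|^{1/2}\,|g|_{W^{l,\infty}(K)}\,\|q\|_{L^2(K)}.$$
Apply this with $g=F\partial^\alpha\tilde u_h$ and with $g=Ff^e$. Inverse estimates, (15) and $|\Omega_h|\le Ch$ give
$$|a_h(u_h-\tilde u_h,v)|=|(m_h-m)(f^e,v)+(a-a_h)(\tilde u_h,v)|\le Ch^l\|f\|_{W^{l,\infty}}\|v\|_{1,h}.$$
Thus $\|u_h-\tilde u_h\|_{1,h}\le Ch^l\|f\|_{W^{l,\infty}}$.

Errors $O(h^{k+1})$ in $\nu$ and $G$ change each $F$ by $O(h^{k+1})$. They therefore preserve all these bounds, and the form remains symmetric.

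Finally, apply (13) to $u^e-\mathcal Iu^e$, to $\mathcal Iu^e-u_h$, and to their gradients. With (14) and inverse estimates, this transfers the error bounds to $\Gamma$. ∎

## 5. Proof of Theorem 2

For $t\in I_n$, the norms of Section 3 refer to $\Omega_n$. Put
$$[v]_{0,n}=\sup_{I_n}\|v\|_h,\qquad [v]_{1,n}=\sup_{I_n}\|v\|_{1,h},\qquad |||v|||^2=\Delta t\sum_n[v]_{1,n}^2.$$
Let $(\cdot,\cdot)_{\mathcal G}$ and $\|\cdot\|_{\mathcal G}$ denote the inner product and norm associated with $\int_0^T\int_{\Gamma(t)}$. Terms with index $L+1$ are zero.

For a polynomial on $I_n$ with values in a Hilbert space, the supremum, the mean and the root mean square of its norm are equivalent. We use this without further comment. For $v\in W_h$ we also have $[\partial_tv]_{0,n}\le Ch^{-1}[v]_{0,n}$.

### 5.1 Consistency and a Gårding inequality

We have $\nu\cdot\nabla\partial_td=0$, $\ \partial_tp=-(\partial_td)\nu-d\nabla\partial_td$ and $\nabla p=G-\nu\otimes\nu$. These give $\dot d=0$ and $\dot p=w^e$. Thus the dot is the material derivative at fixed $s$, and the proof of (5) gives
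$$\partial^\bullet Mv=\int(\partial_s\chi\,\dot v-\dot\chi\,\partial_sv)\,ds,\qquad \|\partial^\bullet Mv\|_{\Gamma(t)}\le C\big(\|\partial_tv\|_h+\|\nabla v\|_h\big). \tag{16}$$

Define the surface forms
$$\mathcal C_\Gamma(\psi,z)=-(\psi,\partial^\bullet z)_{\mathcal G}+\sum_{n=1}^L\int_{\Gamma(t_n)}\psi_n^-(z_n^--z_n^+),\qquad \mathcal B_\Gamma(\psi,z)=\mathcal C_\Gamma(\psi,z)+(A\nabla_\Gamma\psi,\nabla_\Gamma z)_{\mathcal G}.$$
By (6) and (16),
$$\mathcal B(\psi^e,v)=\mathcal B_\Gamma(\psi,Mv),\qquad \mathcal B(v,z^e)=\mathcal B_\Gamma(Mv,z), \tag{17}$$
and the same identities hold for $\mathcal C$. Testing (3) with $Mv$ and using the transport theorem on each slab gives $\mathcal B(u^e,v)=\ell(v)$ for all $v\in W_h$.

Since $|\nabla\chi|+|\partial_t\chi|\le C/h$, estimating term by term gives
$$|\mathcal B(u,v)|\le C\Delta t\sum_n\Big([u]_{1,n}[v]_{1,n}+[u]_{0,n}\big([\partial_tv]_{0,n}+h^{-1}[v]_{0,n}+h^{-1}[v]_{0,n+1}\big)\Big). \tag{18}$$

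**Lemma 7.** *For $\tau\ge\tau_1$ and small $h$,*
$$c|||v|||^2\le\mathcal B(v,v)+C\|Mv\|_{\mathcal G}^2\qquad\forall v\in W_h. \tag{19}$$

*Proof.* By (17) for $\mathcal C$,
$$\mathcal C(v,v)=\mathcal C_\Gamma(Mv,Mv)+\mathcal C(v',v').$$
By the transport theorem, $\mathcal C_\Gamma(\psi,\psi)$ equals $\frac12(\psi\operatorname{div}_\Gamma w,\psi)_{\mathcal G}$ plus half the sum of the squared norms of $\psi_0^+$ and of the jumps $\psi_n^--\psi_n^+$. Hence the first term is at least $-C\|Mv\|_{\mathcal G}^2$.

On $I_n$, (7) and (16) give
$$\|v'\|_E\le Ch\|\partial_\nu v\|_h,\qquad \|(v')^{\textstyle\cdot}\|_h+\|\partial_\nu v'\|_h\le Ch^{-1}[v]_{1,n}.$$
Use both bounds in the volume term of $\mathcal C(v',v')$, and the first bound twice in the nodal terms. This gives
$$|\mathcal C(v',v')|\le C\Big(\int_0^Tj(v,v)\,dt\Big)^{1/2}|||v|||+Ch|||v|||^2.$$
By (10) and (12),
$$\int_0^T(b+\tau_*j)(v,v)\,dt+\|Mv\|_{\mathcal G}^2\ge c|||v|||^2.$$
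None of these constants depends on $\tau$. Young's inequality gives (19) once $\tau-\tau_*$ is large enough. ∎

### 5.2 A dual problem that is discrete in time

When $\Delta t\sim h$, the continuous dual solution has too little time regularity to gain a full power of $h$ by interpolation. We instead use a dual solution that is polynomial in time along *normal* trajectories. Its extension turns out to be almost polynomial in time at fixed $x$.

Identify $\Gamma(t)$ with $\Gamma_0=\Gamma(0)$ through the flow $X_t$ of $w-w_\top$, and let $J$ be its area factor. Write $(\cdot,\cdot)$ for the inner product of $L^2(\Gamma_0)$, and set
$$\Lambda=1-\Delta_{\Gamma_0},\qquad |z|_i=\|\Lambda^{i/2}z\|_{L^2(\Gamma_0)}.$$
Let $S_i$ be the space of piecewise polynomials of degree at most $k$ in $t$ with values in $H^i(\Gamma_0)$.

Let $\mathcal L(t)$ be the pullback of $-\operatorname{div}_\Gamma(A\nabla_\Gamma\,\cdot)-w_\top\cdot\nabla_\Gamma$. It is uniformly elliptic with smooth coefficients, so
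$$(\Lambda^iz,\mathcal Lz)\ge c|z|_{i+1}^2-C_0|z|_i^2\qquad(i=0,1). \tag{20}$$
For $i=0$ this is Gårding's inequality. For $i=1$ and smooth $z$, write $(\Lambda z,\mathcal Lz)=(z,\mathcal Lz)+(\nabla z,\nabla\mathcal Lz)$, commute covariant derivatives, and integrate by parts once. The principal term controls $\|\nabla^2z\|^2$, and the rest is $O(|z|_2|z|_1)$. Density extends this to $H^2$.

Put
$$\mathcal D(\varphi,z)=\sum_n\Big[-\int_{I_n}(\varphi,\partial_tz)\,dt+(\varphi_n^-,z_n^--z_n^+)\Big],\qquad \mathcal E(\varphi,z)=\mathcal D(\varphi,z)+\int_0^T(\varphi,\mathcal Lz)\,dt.$$
Then $\mathcal B_\Gamma(\psi,z)=\mathcal E(J\psi,z)$ for $z\in S_2$.

Let $\Pi$ be the Radau projection onto $S_0$. On each $I_n$ it preserves $\varphi_n^-$ and the moments of degree less than $k$. It is uniformly bounded in the supremum norm on each slab, and
$$\mathcal D(\varphi-\Pi\varphi,z)=0\qquad\forall z\in S_0. \tag{21}$$

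**Lemma 8.** *For small $\Delta t$ and $g\in L^2L^2$, there is a unique $z\in S_2$ with $\mathcal E(\varphi,z)=\int_0^T(\varphi,g)\,dt$ for all $\varphi\in S_0$. It satisfies*
$$\|z\|_{L^2H^2}\le C\|g\|_{\mathcal G}. \tag{22}$$
*If $g$ is supported in a single slab, then also*
$$\|z\|_{L^2H^1}+\|z\|_{L^1H^2}\le C\big(\Delta t\,|\log\Delta t|\big)^{1/2}\|g\|_{\mathcal G}. \tag{23}$$

*Proof.* Let $\rho\ge0$ be Lipschitz on $[0,T]$, and let $z\in S_2$ and $i\in\{0,1\}$. Integration by parts in time gives
$$\mathcal D(\rho\Lambda^iz,z)=\tfrac12\int_0^T\partial_t\rho\,|z|_i^2\,dt+\tfrac12\rho(0)|z_0^+|_i^2+\tfrac12\sum_{n=1}^L\rho(t_n)|z_n^--z_n^+|_i^2.$$
Subtracting $\rho(t_n)\Lambda^iz$ on $I_n$ shows that
$$\|(1-\Pi)(\rho\Lambda^iz)\|_{L^2L^2}\le C\operatorname{Lip}(\rho)\,\Delta t\,\|z\|_{L^2H^2}.$$
With (20) and (21), we obtain
$$\mathcal E\big(\Pi(\rho\Lambda^iz),z\big)\ge\int_0^T\!\Big[c\rho|z|_{i+1}^2+\big(\tfrac12\partial_t\rho-C_0\rho\big)|z|_i^2\Big]dt-C\operatorname{Lip}(\rho)\,\Delta t\,\|z\|_{L^2H^2}^2. \tag{24}$$

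Take $i=1$ and $\rho=e^{2C_0t}$. The right side is then at least $c\|z\|_{L^2H^2}^2$ for small $\Delta t$. The map $z\mapsto\Pi(\rho\Lambda z)$ is an isomorphism $S_2\to S_0$, because it is an $O(\Delta t)$ perturbation of the slabwise map $z\mapsto\rho(t_n)\Lambda z$. The Lax–Milgram lemma gives existence, uniqueness and (22).

Now let $g$ be supported in $I_n$. The equations for $t>t_n$ are homogeneous and involve only the values of $z$ there. The same coercivity therefore gives $z=0$ for $t>t_n$.

Let $\Phi(t)=\int_{t_{n-1}}^tz$ on $I_n$, and $\Phi=0$ elsewhere. Then
$$\int_{I_n}|z|_0^2=\mathcal D(\Phi,z)=\int_{I_n}(\Pi\Phi,g-\mathcal Lz)\le C\Delta t\,\|z\|_{L^2(I_n;L^2)}\|g\|_{\mathcal G}.$$
Hence $\|z\|_{L^2(I_n;L^2)}\le C\Delta t\|g\|_{\mathcal G}$.

Next use (24) with $i=0$ and $\rho=e^{2C_0t}$. By the equation for $z$ and the last bound, its left side is at most $C\Delta t\|g\|_{\mathcal G}^2$. With (22) this gives
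$$\|z\|_{L^2H^1}^2\le C\Delta t\|g\|_{\mathcal G}^2.$$

Finally use (24) with $i=1$ and $\rho=(t_n-t)_+$. Since $\rho\le\Delta t$ on $I_n$, the left side is again at most $C\Delta t\|g\|_{\mathcal G}^2$. With the previous bound and (22),
$$\int_0^{t_n}(t_n-t+\Delta t)\,|z|_2^2\,dt\le C\Delta t\|g\|_{\mathcal G}^2.$$
Cauchy–Schwarz gives (23). ∎

### 5.3 The duality estimate

Let $u_I\in W_h$ be the tensor product Lagrange interpolant of $u^e$. Pointwise on each slab,
$$|u^e-u_I|+h|\nabla(u^e-u_I)|\le Ch^{k+1}. \tag{25}$$

**Lemma 9.** *Let $g$ and $z$ be as in Lemma 8. There is $z_h\in W_h$ with*
$$|||z_h|||\le C\big(\|z\|_{L^2H^1}+h\|z\|_{L^2H^2}\big)$$
*and the following property. Let $e=\eta+\xi$, where $\xi\in W_h$ and $\eta\in\{0,\,u^e-u_I\}$. Put $\delta_n=[\eta]_{0,n}+h[\eta]_{1,n}+h[\xi]_{1,n}$. Then*
$$\big|(Me,g)_{\mathcal G}-\mathcal B(e,z_h)\big|\le C\sum_n\delta_n\int_{I_n\cup I_{n+1}}\big(|z|_2+|g|_0\big)\,dt. \tag{26}$$

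*Proof.* Let $\pi_0,\dots,\pi_k$ be the equispaced Lagrange basis on $I_n$. On that slab write $z=\sum\pi_i(t)z_i$ and $\xi=\sum\pi_i(t)\xi_i(x)$.

*Step 1: approximation of $z^e$.* Let $Y(x,t)=X_t^{-1}(p(x,t))$ and $Z_i=z_i\circ Y$, so that $z^e=\sum\pi_iZ_i$. Differentiate $Y(X_t(y),t)=y$ in $t$. Since $X_t$ moves in the normal direction and $\partial_\nu Y=0$, we get $\partial_tY=0$ on $\Gamma(t)$. Hence $|\partial_tY|\le Ch$ on $\Omega_n\times I_n$, and
$$\|\partial_tZ_i\|_h\le Ch|z_i|_1,\qquad \|\nabla\partial_tZ_i\|_h\le C|z_i|_2.$$
Set $z_h=\sum\pi_i\,\mathcal IZ_i(\cdot,t_n)$ and $\zeta=z^e-z_h$. These bounds, (14) and $\Delta t\sim h$ give
$$h^{-1}[\zeta]_{0,n}+[\zeta]_{1,n}+[\partial_t\zeta]_{0,n}\le Ch\sup_{I_n}|z|_2.$$
The bound on $|||z_h|||$ follows. By (18), $|\mathcal B(e,\zeta)|$ is bounded by the right side of (26).

*Step 2: the time projection error.* Put $\varphi=J\,Me$. By (17), (21) and the equation for $z$,
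$$(Me,g)_{\mathcal G}-\mathcal B(e,z^e)=\int_0^T(\varphi-\Pi\varphi,\ g-\mathcal Lz)\,dt.$$
It remains to show that $\sup_{I_n}|\varphi-\Pi\varphi|_0\le C\delta_n$.

By (7), the part $JM\eta$ is bounded by $C[\eta]_{0,n}$. For the other part, note that $\xi_i$ does not depend on $t$, and that the time derivative along $X_t$ is $\partial^\bullet-w_\top\cdot\nabla_\Gamma$. So (5) and (16) give
$$|\partial_t(JM\xi_i)|_0\le C\|\xi_i\|_{1,h}.$$
Thus $JM\xi$ differs by at most $Ch[\xi]_{1,n}$ from the polynomial $\sum\pi_i(t)\,(JM\xi_i)(t_n)$, which $\Pi$ reproduces. Boundedness of $\Pi$ finishes the proof. ∎

### 5.4 Completion of the proof

**Inf-sup stability.** For $\xi\in W_h$, let $\mathsf S=\sup_{0\ne v\in W_h}\mathcal B(\xi,v)/|||v|||$. Lemma 9 with $\eta=0$ and $g=M\xi$, together with (22), gives
$$\|M\xi\|_{\mathcal G}\le C\big(\mathsf S+h|||\xi|||\big).$$
Inserting this in (19) gives $|||\xi|||\le C\mathsf S$ for small $h$.

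**Quadrature.** Each integrand in $\mathcal B$ or $\ell$ is a sum of terms $Fq$. Here $F$ is smooth and independent of $h$, and $q$ is a polynomial of degree at most $2k+1$ in $x$ and in $t$. The rule is exact if $F$ is replaced by its Taylor polynomial of degree $k+1$. The quadrature error in $\mathcal B$ is therefore at most $Ch^{k+2}$ times the right side of (18), and similarly for $\ell$. Hence, for $\xi,v\in W_h$,
$$|(\mathcal B-\mathcal B_h)(\xi,v)|\le Ch^{k+1}|||\xi|||\,|||v|||,\qquad |(\ell-\ell_h)(v)|\le Ch^{k+1}|||v|||. \tag{27}$$
Errors $O(h^{k+2})$ in $F$ satisfy the same bounds. So $\mathcal B_h$ is also inf-sup stable, and (4) is uniquely solvable. Testing with $v=1_{(0,t_n]}$ gives mass conservation.

**Energy estimate.** From now on let $\eta=u^e-u_I$, $\xi=u_I-u_h$ and $e=\eta+\xi$. By consistency,
$$\mathcal B_h(\xi,v)=-\mathcal B(\eta,v)+(\mathcal B_h-\mathcal B)(u_I,v)+(\ell-\ell_h)(v).$$
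By (18), (25) and (27), the right side is at most $Ch^k|||v|||$. Hence $|||\xi|||\le Ch^k$. In particular $|||u_h|||\le C$, and (27) gives
$$|\mathcal B(e,v)|\le Ch^{k+1}|||v|||\qquad\forall v\in W_h. \tag{28}$$

**The $L^2L^2$ estimate.** We now have $\Delta t\sum\delta_n^2\le Ch^{2k+2}$. Lemma 9 with $g=Me$, together with (22) and (28), gives $\|Me\|_{\mathcal G}\le Ch^{k+1}$. By (10),
$$\Delta t\,[\xi]_{0,n}^2\le C\|1_{I_n}Me\|_{\mathcal G}^2+C\Delta t\,\delta_n^2. \tag{29}$$
Summing over $n$,
$$\Delta t\sum_n[\xi]_{0,n}^2\le Ch^{2k+2}. \tag{30}$$
In particular, $[\xi]_{0,n}^2\le Ch^{2k+1}$ for every $n$.

**The $L^\infty H^1$ estimate.** Let $v=1_{I_n}\xi$. Then
$$\mathcal B(v,v)=\mathcal B(e,v)-\mathcal B(\eta,v)+m_{t_{n-1}}(\xi_{n-1}^-,\xi_{n-1}^+),$$
where the last term is absent for $n=1$. Bound the three terms by (28), (18) and (30) respectively, and apply (19). This gives
$$c\,\Delta t\,[\xi]_{1,n}^2\le C\Delta t\,h^k[\xi]_{1,n}+Ch^{2k+1}.$$
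Hence, for every $n$,
$$[\xi]_{1,n}\le Ch^k,\qquad \delta_n\le Ch^{k+1}. \tag{31}$$

**The $L^\infty L^2$ estimate.** Take $g=1_{I_n}Me$ in Lemma 9. By (22), (23), (28) and (31),
$$\|g\|_{\mathcal G}^2\le Ch^{k+1}\big(|||z_h|||+\|z\|_{L^1H^2}+\|g\|_{L^1L^2}\big)\le Ch^{k+1}\big(\Delta t\,|\log h|\big)^{1/2}\|g\|_{\mathcal G}.$$
Then (29) gives
$$[\xi]_{0,n}\le Ch^{k+1}|\log h|^{1/2}. \tag{32}$$

By (13) and inverse estimates, the $L^2(\Gamma(t))$ and $H^1(\Gamma(t))$ norms of $\xi$ on $I_n$ are at most $C[\xi]_{0,n}$ and $C[\xi]_{1,n}$. The theorem follows from (25) and (30)–(32). ∎

## 6. Proof of Theorem 3

Put $u_I=I_hu^e$, $e=u_h-u_I$ and $a^\varrho(u,v)=\langle\nabla u\cdot\nabla v+uv\rangle$. The form $a^\varrho$ is positive definite, because every active triangle has a node with $\varrho>0$. Also $\langle1\rangle\le C$. Since $I_hf^e=2u_I$, the residual is
$$R(v):=a^\varrho(e,v)=\langle u_Iv-\nabla u_I\cdot\nabla v\rangle.$$

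**Step 1: the $L^2$ error controls the energy error.** With polar angle $\vartheta$, we have $u_I^2-|\nabla u_I|^2=\cos2\vartheta+O(h)$ on the active triangles. The reflection $x_1\leftrightarrow x_2$ preserves $\langle\cdot\rangle$ and reverses the sign of $\cos2\vartheta$. Hence $R(u_I)=O(h)$, and
$$a^\varrho(e,e)=2\langle u_Ie\rangle-R(u_I)\le C\langle e^2\rangle^{1/2}+Ch.$$
It therefore suffices to bound $a^\varrho(e,e)$ from below.

**Step 2: vertices with exactly one active triangle.** In the mesh with $h=1$, let $K_1,\dots,K_6$ be the triangles at the origin. Let $b_{il}$ be the quadrature nodes of $K_l$, and let $\psi$ be the hat function of the origin. The nodes are interior, so they are all distinct. Excluding finitely many directions, choose a unit vector $\mathbf n_0$ such that:

- the numbers $\mathbf n_0\cdot b_{il}$ are distinct;
- $\nabla_\Gamma u(\mathbf n_0)\cdot\nabla\psi|_{K_l}\ne0$ for all $l$.

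Write a vertex of the $h$-mesh as $x_*=(1+sh)\mathbf n$ with $|\mathbf n|=1$. For bounded $s$,
$$d(x_*+hb_{il})/h=s+\mathbf n\cdot b_{il}+O(h).$$
Define
$$s_l=\gamma\bar r-\min_i\mathbf n_0\cdot b_{il}\ \text{ in case (a)},\qquad s_l=\gamma\beta-\max_i\mathbf n_0\cdot b_{il}\ \text{ in case (b)}.$$
These six numbers are distinct. Relabel so that $s_1$ is the largest, and take $s_0$ slightly below $s_1$.

For $(s,\mathbf n)$ in a small fixed neighbourhood $O$ of $(s_0,\mathbf n_0)$ and for small $h$, the only active triangle at $x_*$ is $x_*+hK_1$. Moreover, one of its nodes has $\varrho\ge c$. In case (b) the lower cutoff $d\ge-\beta\varepsilon$ holds because $\gamma\beta>1$. Call these vertices *exposed*.

Let $\psi_{x_*}$ be the hat function of an exposed vertex. The term $\langle u_I\psi_{x_*}\rangle$ is $O(h)$. The gradient term of $R(\psi_{x_*})$ comes from a single triangle, and its modulus is at least $c\,\varepsilon^{-1}h^2h^{-1}$. Hence, for small $h$,
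$$|R(\psi_{x_*})|\ge c. \tag{33}$$

**Step 3: there are at least $c/h$ exposed vertices.** Take a smooth $g\ge0$, not identically zero, with support in $O$. Put $F_h(x)=g(d(x)/h,\,x/|x|)$. Poisson summation over all vertices gives
$$h\sum_{x_*}F_h(x_*)=2\sum_{\xi\in2\sqrt2\,\pi\mathbb Z^2}\iint g(s,\mathbf n)\,e^{-i(1/h+s)\,\xi\cdot\mathbf n}\,(1+hs)\,ds\,d\mathbf n.$$
Since $\|\nabla^3F_h\|_{L^1}\le Ch^{-2}$, the terms with $\xi\ne0$ are bounded by $C|\xi|^{-3}$, uniformly in $h$. Each of them tends to zero by the Riemann–Lebesgue lemma, because $\mathbf n\mapsto\xi\cdot\mathbf n$ pushes arc length forward to an absolutely continuous measure. By dominated convergence the sum tends to $2\iint g>0$, which proves the claim.

**Step 4: conclusion.** Let
$$v=h\sum_{x_*\text{ exposed}}\operatorname{sign}\big(R(\psi_{x_*})\big)\,\psi_{x_*}.$$
Then $|v|+|\nabla v|\le C$, so $a^\varrho(v,v)\le C$. By (33) and Step 3, $R(v)\ge c$. Therefore
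$$a^\varrho(e,e)\ge\frac{R(v)^2}{a^\varrho(v,v)}\ge c,$$
and Step 1 completes the proof. ∎
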